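\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{tikz}

\newcommand{\IC}{\textsf{IC}}
\newcommand{\NIC}{\textsf{NIC}}

\begin{document}

\title{A Short Proof of the Density Bounds for Maximal \NIC{}-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Density Bounds for Maximal \NIC{}-Planar Graphs}
\institute{}
\maketitle

\begin{abstract}
A drawing is \NIC{}-planar if any two of its crossings have at most one end
vertex in common. Bachmaier, Brandenburg, Hanauer, Neuwirth, and Reislhuber
showed that a maximal \NIC{}-planar graph on $n\geq5$ vertices has between
$\frac{16}{5}(n-2)$ and $\frac{18}{5}(n-2)$ edges, and that both values occur
for infinitely many $n$.

We give a short, self-contained proof of this theorem. One local property of
triangular faces and one double count replace the generalized dual graph and
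the discharging of the original proof. We also prove that the sparse examples
are maximal, using the fact that vertex-disjoint triangles cannot cross in a
\NIC{}-planar drawing.
\end{abstract}

\section{Introduction}

All maximal planar graphs on $n$ vertices have the same number of edges. This
is no longer true once a few crossings are allowed. The \emph{1-planar} graphs
of Ringel~\cite{ringel} can be drawn so that no edge is crossed twice. They
have up to $4n-8$ edges~\cite{bsw}, yet some maximal ones have fewer than
$2.65n$~\cite{begghr}.

Two subclasses restrict how crossings may overlap. In an \emph{\IC{}-planar}
drawing~\cite{albertson} distinct crossings have no common end vertex, and in
a \emph{\NIC{}-planar} drawing they have at most one. Zhang~\cite{zhang}
introduced the latter class and bounded the number of edges by
$\frac{18}{5}(n-2)$, and Czap and \v{S}ugerek~\cite{cs} showed that this value
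is attained. Bachmaier et~al.~\cite[Theorem~1]{nic} determined the whole range:
a maximal \NIC{}-planar graph with $n\geq5$ has at least $\frac{16}{5}(n-2)$
and at most $\frac{18}{5}(n-2)$ edges, and each bound is met infinitely often.
Later work of Ding et~al.~\cite{dhdlg} and Wang et~al.~\cite{whz} concerns
fixed drawings to which no edge can be added. That is a weaker hypothesis and
leads to smaller lower bounds, see Table~\ref{tab:density}. For maximal graphs
both papers refer to~\cite{nic}, and we know of no other proof of the bound
$\frac{16}{5}(n-2)$.

\begin{table}[tb]
\caption{Tight bounds on the number of edges. An asterisk marks the bounds
reproved here.}
\label{tab:density}
\centering
\setlength{\tabcolsep}{6pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|c}
 & \NIC{}-planar & \IC{}-planar\\ \hline
upper bound & $\frac{18}{5}(n-2)$~\cite{zhang,cs,nic}~(*)
 & $\frac{13}{4}n-6$~\cite{zl}\\
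lower bound, maximal graphs & $\frac{16}{5}(n-2)$~\cite{nic}~(*)
 & $3n-5$~\cite{bbh}\\
lower bound, maximal drawings & $\frac{11}{5}n-\frac{18}{5}$~\cite{dhdlg}
 & $\frac{7}{3}n-\frac{14}{3}$~\cite{dhdlg}
\end{tabular}
\end{table}

The proof in~\cite{nic} builds a generalized dual graph with three types of
nodes and derives five rules for their adjacencies. It then distributes
fractions of nodes among spheres, quarter spheres, and semi-quarter spheres
around the crossings. We show that a single rule about faces is enough
(Lemma~\ref{lem:unmarked}). In particular, vertices of degree three need no
node type of their own, and the discharging reduces to counting one set of
edges in two ways. The notions of kites and marked triangles, and the redrawing
steps behind the rule, are taken from~\cite{nic}.\footnote{Numbered statements
of~\cite{nic} refer to its arXiv version of January 2017.}

Tightness is shown in~\cite{nic} by figures in which a fixed piece is repeated.
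Our examples follow the same pattern, and we do not claim that the graphs are
new. For the sparse ones, however, maximality is a statement about all of their
drawings, and we supply a proof of it.

Section~\ref{sect:prelim} fixes the terminology. Section~\ref{sect:triangles}
contains three lemmas on triangles, from which we derive both bounds and their
tightness in Sect.~\ref{sect:density}. We close with some remarks in
Sect.~\ref{sect:conclusion}.

\section{Preliminaries}
\label{sect:prelim}

Graphs are finite and simple and are drawn on the sphere. We write $n$ and $m$
for the numbers of vertices and edges, and $c$ for the number of crossings of a
drawing. As usual, edges are simple arcs that meet only in common end vertices
and in proper crossings of two edges, and adjacent edges do not cross. (In a
1-planar drawing, a crossing of adjacent edges can be removed by exchanging
their initial parts.)

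The \emph{end set} of a crossing consists of the four end vertices of its two
edges. The crossing \emph{covers} the six pairs of vertices in this set. Thus a
drawing is \emph{\NIC{}-planar} if and only if
\begin{center}
\emph{no pair of vertices is covered by two crossings.}
\end{center}
In particular, no edge is crossed twice. A graph is \NIC{}-planar if it has
such a drawing. It is \emph{maximal} if joining any two non-adjacent vertices
yields a graph that has no such drawing.

We use the following standard facts~\cite[Sect.~4.2]{diestel}. A simple plane
graph on $\nu\geq4$ vertices has at most $3\nu-6$ edges. Equality holds if and
only if no edge can be added to the plane graph, and also if and only if all
faces are triangles. In that case there are $2\nu-4$ faces, and the two faces
at any edge have different third vertices.

Turning the crossings of a \NIC{}-planar drawing into vertices gives its
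\emph{planarization}, a simple plane graph with $n+c$ vertices and $m+2c$
edges. The \emph{faces} of the drawing are those of the planarization, and the
drawing is \emph{triangulated} if all of them are triangles. For $n\geq4$ we
therefore have
\begin{equation}\label{eq:euler}
m\leq 3(n-2)+c,\quad\text{with equality exactly for triangulated drawings.}
\end{equation}

In a triangulated drawing, the four faces around a crossing form a \emph{kite}.
It is bounded by four uncrossed edges, its \emph{sides}. So every covered pair
is an edge, namely a side or a crossed edge. The faces outside the kites are
called \emph{trivial triangles}. A trivial triangle is \emph{marked} if one of
its edges is a side of a kite, and \emph{unmarked} otherwise. Two faces are
\emph{neighbors} if they share an edge. Note that no edge of an unmarked
triangle is covered, and that its three neighbors are trivial triangles.

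\section{Triangles in \NIC{}-Planar Drawings}
\label{sect:triangles}

By~\cite[Lemma~2]{nic}, all \NIC{}-planar drawings of a maximal graph are
triangulated. We need just one such drawing, which is easier to obtain. The
idea of routing edges around a crossing goes back to Ringel~\cite{ringel}.

\begin{lemma}\label{lem:triangulated}
Every maximal \NIC{}-planar graph $G$ with $n\geq5$ has a triangulated
\NIC{}-planar drawing.
\end{lemma}
\begin{proof}
Take a \NIC{}-planar drawing with the fewest crossings. Let $u$ and $v$ be end
vertices of different edges of a crossing $\chi$. An uncrossed arc from $u$ to
$v$ can be drawn closely along $u\chi v$, so $uv$ is an edge by maximality.
As $\chi$ is the only crossing that covers $\{u,v\}$, this edge is uncrossed
and is not needed in the same way at another crossing. Hence we can redraw all
these edges along their crossings at once. Afterwards every face at a crossing
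is a triangle.

Suppose that an edge can be added to the planarization. It does not lie in a
triangular face, so it joins two vertices of $G$ that are non-adjacent in the
planarization. If they are non-adjacent in $G$, then $G$ is not maximal.
Otherwise they are joined by a crossed edge, and rerouting this edge saves a
crossing. Both are impossible, so all faces are triangles.
\qed
\end{proof}

The next lemma is the rule on which the lower bound rests. It condenses the
part of~\cite[Lemma~4]{nic} that we need.

\begin{lemma}\label{lem:unmarked}
In a triangulated \NIC{}-planar drawing of a maximal \NIC{}-planar graph $G$
with $n\geq5$, every unmarked triangle has at least two marked neighbors.
\end{lemma}
\begin{proof}
Suppose that an unmarked triangle $vuw$ has two unmarked neighbors $vxu$ and
$vwy$. The edges $vx,vu,vw,vy$ are uncrossed and follow each other in this
order around $v$, where possibly $x=y$.

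Let $x\neq y$. If $xw$ were not an edge, then $\{x,w\}$ would not be covered.
We could add $xw$ across $vu$, because the other five pairs in $\{x,u,v,w\}$
are edges of unmarked triangles. So $xw$ is an edge, and by symmetry so is
$uy$. The cycle $vxw$ separates $u$ from $y$, and only its edge $xw$ can be
crossed. Hence $uy$ crosses $xw$. This crossing covers $\{u,w\}$, although
$vuw$ is unmarked, a contradiction.

Let $x=y$. Then $v$ is adjacent only to $u$, $w$, and $x$, and all six pairs in
$\{x,u,v,w\}$ are edges of unmarked triangles. Let $uwz$ be the other face at
$uw$, which is a trivial triangle. We have $z\neq x$, as otherwise the four
faces on $\{x,u,v,w\}$ would fill the sphere and $n=4$. So $vz$ is not an edge.
Reroute $uw$ across $vx$, and draw $vz$ through the face formed by merging
$vuw$ and $uwz$. The only new crossing has end set $\{x,u,v,w\}$. Thus $G+vz$
is \NIC{}-planar, a contradiction.
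\qed
\end{proof}

The third lemma serves only to show that the sparse examples are maximal. It is
related to the observation that one edge of each crossing in a maximal graph
lies in just one $K_4$~\cite[Lemma~12]{nic}, but it does not assume maximality.

\begin{lemma}\label{lem:disjoint}
Two vertex-disjoint $3$-cycles do not cross in a \NIC{}-planar drawing.
\end{lemma}
\begin{proof}
The cycles are drawn as closed curves, so if they cross, they do so at least
twice. Any two edges of a $3$-cycle, distinct or not, have a common vertex.
Hence the end sets of two such crossings share a vertex of each cycle, and this
pair is covered twice.
\qed
\end{proof}

\section{Density}
\label{sect:density}

We begin with the two bounds. The inequality $6c\leq m$ used for the upper
bound also appears in~\cite{dhdlg}.

\begin{lemma}\label{lem:bounds}
A maximal \NIC{}-planar graph with $n\geq5$ satisfies
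$\frac{16}{5}(n-2)\leq m\leq\frac{18}{5}(n-2)$.
\end{lemma}
\begin{proof}
Take a triangulated drawing by Lemma~\ref{lem:triangulated}, so that
$m=3(n-2)+c$. The $6c$ covered pairs are distinct edges. Hence
$m\leq3(n-2)+\frac{m}{6}$, which is the upper bound.

Let there be $M$ marked and $U$ unmarked triangles. Each of the $4c$ sides
bounds at most one trivial triangle, so $M\leq4c$. Now count the edges between
a marked and an unmarked triangle. There are at least $2U$ of them by
Lemma~\ref{lem:unmarked}. There are at most $2M$, since every marked triangle
borders a kite. Thus $U\leq M\leq4c$, and the number of faces is
\[
2(n+c)-4\;=\;4c+M+U\;\leq\;12c .
\]
This gives $c\geq\frac15(n-2)$ and hence $m\geq\frac{16}{5}(n-2)$.
\qed
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=.9,
  every node/.style={fill=white,inner sep=1.2pt,font=\small}]
\begin{scope}
\node at (0,2.3) {(a)};
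\node (x) at (0,0) {$x_i$};
\node (y) at (5,0) {$x_{i+1}$};
\node (u) at (2.5,.65) {$u_i$};
\node (v) at (2.5,-.65) {$v_i$};
\node (N) at (2.5,2.4) {$N$};
\node (S) at (2.5,-2.4) {$S$};
\node (p) at (1.75,1.1) {$p_i$};
\node (q) at (1.75,-1.1) {$q_i$};
\foreach \s/\t in {x/u,u/y,y/v,v/x,N/x,N/u,N/y,S/x,S/v,S/y,
                   p/N,p/x,p/u,q/S,q/x,q/v}
  \draw (\s)--(\t);
\foreach \s/\t in {x/y,u/v} \draw[very thick] (\s)--(\t);
\end{scope}
\begin{scope}[xshift=7.2cm]
\node at (-.2,2.3) {(b)};
\node (a) at (0,1) {$a_i$};
\node (b) at (2,1) {$b_i$};
\node (A) at (0,-1) {$a'_i$};
\node (B) at (2,-1) {$b'_i$};
\node (d) at (4,1) {$a_{i+1}$};
\node (D) at (4,-1) {$a'_{i+1}$};
\node (z) at (1,0) {$z_i$};
\node (NN) at (1,2.4) {$N$};
\node (SS) at (1,-2.4) {$S$};
\foreach \s/\t in {a/A,b/B,d/D,b/d,B/D,z/a,z/b,z/A,z/B,
                   NN/a,NN/b,NN/d,SS/A,SS/B,SS/D}
  \draw (\s)--(\t);
\foreach \s/\t in {a/b,NN/z,A/B,SS/z,b/D,B/d} \draw[very thick] (\s)--(\t);
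\end{scope}
\end{tikzpicture}
\caption{One of the $k$ sectors between the poles $N$ and $S$ in the sparse
graph $G_k$~(a) and in the dense graph $H_k$~(b). Crossed edges are bold.}
\label{fig:examples}
\end{figure}

Next we define the sparse examples. Let $k\geq3$ and read indices modulo $k$.
The graph $G_k$ has \emph{ring vertices} $x_i,u_i,v_i$ and further vertices
$p_i,q_i$ for $1\leq i\leq k$, as well as two poles $N$ and $S$. It is the
union of the complete graphs on the $3k$ \emph{blocks}
\[
B_i=\{x_i,u_i,x_{i+1},v_i\},\qquad
P_i=\{N,x_i,u_i,p_i\},\qquad
Q_i=\{S,x_i,v_i,q_i\}.
\]
Distinct blocks share at most two vertices. Each $B_i$ contributes six edges,
and each $P_i$ and $Q_i$ contributes five more. So $n=5k+2$ and $m=16k$.

\begin{lemma}\label{lem:sparse}
For every $k\geq3$, the graph $G_k$ is maximal \NIC{}-planar.
\end{lemma}
\begin{proof}
Draw the $B_i$ as a ring of kites along the equator, with $x_ix_{i+1}$ crossing
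$u_iv_i$. Join $N$ to the northern and $S$ to the southern boundary of the
ring, and put $p_i$ into the face $Nx_iu_i$ and $q_i$ into the face $Sx_iv_i$,
see Fig.~\ref{fig:examples}(a). This drawing is \NIC{}-planar.

Now consider an arbitrary \NIC{}-planar drawing of $G_k$. We first show that
\emph{every end set is a block}. Let edges $e$ and $f$ cross with end set $X$,
and choose blocks $K\supseteq e$ and $K'\supseteq f$. Suppose that both differ
from $X$. For any $w\in K\setminus X$ and $w'\in K'\setminus X$, the $3$-cycles
on $e\cup\{w\}$ and $f\cup\{w'\}$ cross, so $w=w'$ by
Lemma~\ref{lem:disjoint}. Hence $K$ and $K'$ lie in a common set $X\cup\{w\}$
of five vertices and share at least three. Then $K=K'\supseteq X$, so $K=X$, a
contradiction.

Next, \emph{the end sets are exactly $B_1,\dots,B_k$}. Deleting all $p_i$ and
$q_i$ leaves $3k+2$ vertices and $10k$ edges, and therefore at least $k$
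crossings by~\eqref{eq:euler}. Their end sets are distinct blocks that avoid
the deleted vertices, so every $B_i$ occurs. This excludes $P_i$ and $Q_i$,
which share two vertices with $B_i$. Thus $c=k$, and the drawing is
triangulated by~\eqref{eq:euler}.

Finally, suppose that $G_k+rs$ has a \NIC{}-planar drawing, where $r$ and $s$
are non-adjacent in $G_k$. The induced drawing of $G_k$ is triangulated, so
$rs$ must cross an edge $ab$ between two faces $abr$ and $abs$. Adjacent ring
vertices lie in a common $B_i$ and are thus already covered. Hence each of the
two faces has at most one ring vertex. The only edges without a ring vertex are
the $Np_i$ and $Sq_i$, so each face contains some $p_i$ or $q_i$, and its
vertices lie in the corresponding block $P_i$ or $Q_i$. No two of these $2k$
blocks share two vertices, so both faces lie in the same block. But then $r$
and $s$ are adjacent, a contradiction.
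\qed
\end{proof}

It remains to add the dense examples.

\begin{theorem}[Bachmaier et~al.~\cite{nic}]\label{thm:density}
If $G$ is a maximal \NIC{}-planar graph with $n\geq5$ vertices and $m$ edges,
then
\[
\tfrac{16}{5}(n-2)\;\leq\;m\;\leq\;\tfrac{18}{5}(n-2).
\]
For $n=5k+2$, the lower bound is attained for every $k\geq3$ and the upper
bound for every $k\geq2$.
\end{theorem}
\begin{proof}
The bounds are Lemma~\ref{lem:bounds}, and $G_k$ attains the lower one by
Lemma~\ref{lem:sparse}.

For $k\geq2$, take the plane prism with top cycle $a_1b_1\dots a_kb_k$, bottom
cycle $a'_1b'_1\dots a'_kb'_k$, and edges $a_ia'_i$ and $b_ib'_i$. Insert $N$
into the top face, $S$ into the bottom face, and $z_i$ into each face
$a_ib_ib'_ia'_i$, and join each new vertex to all vertices of its face. This
plane graph has $5k+2$ vertices and $14k$ edges. For each $i$, add $Nz_i$
across $a_ib_i$, add $Sz_i$ across $a'_ib'_i$, and add both diagonals of the
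face $b_ia_{i+1}a'_{i+1}b'_i$, see Fig.~\ref{fig:examples}(b). The end sets
\[
\{N,z_i,a_i,b_i\},\qquad\{S,z_i,a'_i,b'_i\},\qquad
\{b_i,b'_i,a_{i+1},a'_{i+1}\}
\]
pairwise share at most one vertex. So the resulting graph $H_k$ is
\NIC{}-planar and has $18k=\frac{18}{5}(n-2)$ edges. It is contained in a
maximal \NIC{}-planar graph on the same vertices, which has at most $18k$ edges
by Lemma~\ref{lem:bounds}. Hence $H_k$ is maximal.
\qed
\end{proof}

\section{Conclusion}
\label{sect:conclusion}

The density theorem for maximal \NIC{}-planar graphs follows from Euler's
formula and two counts: every crossing owns six edges, and there are at most
four marked and four unmarked triangles per crossing. The proof also shows when
the lower bound is met. This happens exactly if every marked triangle has two
unmarked neighbors, every unmarked triangle has exactly two marked neighbors,
and hence $U=M=4c$.

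We have not revisited the other results of~\cite{nic}, on examples of further
orders, on recognition, and on right angle crossing drawings. A natural next
step is to determine the minimum number of edges of a maximal \NIC{}-planar
graph for every $n$, where Lemma~\ref{lem:disjoint} may again help to certify
maximality.

\end{document}
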